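# Pulled and pushed quantum phase transitions in semi-local quantum liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known quantum critical points of the holographic semi-local quantum liquid were located by linear response. We solve the nonlinear problem for a neutral order parameter with a general double-well potential. The condensate is a domain wall in AdS₂ that obeys the equation of a Fisher–KPP travelling front. In the probe limit we prove that the system orders exactly when this front changes sign, and that the zero-temperature transition is continuous. There are three cases: (1) a pulled front gives the "bifurcating" critical point at the Breitenlohner–Freedman bound; (2) a pushed front gives a "nucleation" critical point above that bound, with continuously varying exponents and no singularity in the linear response of the disordered phase; (3) between them lies a multicritical point at which the exponent in the Berezinskii–Kosterlitz–Thouless scale is halved. We derive the static critical laws with gravitational backreaction included, together with an amplitude relation common to all three cases.

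## I. Introduction and summary

A continuous phase transition is usually found by asking where the disordered state becomes unstable to small perturbations. This is how the Landau paradigm works. It is also how the non-Landau quantum critical points (QCPs) of finite-density holography were found. But a continuous transition can also occur when the energy of a finite-amplitude object passes through zero, as at the lower critical field of a type II superconductor [1]. In this paper we show that holographic matter has transitions of this second kind, and we determine when they replace the known ones.

The disordered phase is dual to an extremal charged black brane in AdS₄. Its AdS₂×ℝ² throat describes a semi-local quantum liquid (SLQL) [2,3], in which a scalar operator $\mathcal O$ has dimension $\frac12+\nu$. Here $\nu=\sqrt u$, and $u$ is a control parameter. Building on [4–7], Iqbal, Liu and Mezei [3] described three QCPs of this phase (see also [8]). Their principal example is the "bifurcating" QCP at the AdS₂ Breitenlohner–Freedman (BF) bound $u=0$, beyond which order sets in at the scale $\Lambda\sim e^{-\pi/\sqrt{-u}}$. The "hybridized" and "marginal" QCPs require a double-trace coupling.

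In the treatment of the bifurcating QCP in [3], backreaction is neglected. The scalar potential enters only through a constant $\gamma$, taken to be of order one. We find that $\gamma$ can pass through zero, and that this changes both the location and the nature of the transition. Our results are as follows.

1. **The phase boundary.** In the probe limit we give a necessary and sufficient condition for order. The threshold $u_c$ is fixed by one ordinary differential equation in AdS₂, that of a front invading an unstable state. The BF bound is the threshold only if this front is not "pushed."

2. **A nucleation QCP.** For a pushed front $u_c>0$. With $\delta=u_c-u$ and $\nu=\sqrt{u_c}$, the condensate and the condensation energy scale as
$$\langle\mathcal O\rangle\sim\delta^{\frac{1+2\nu}{4\nu}},\qquad \Delta E\sim-\delta^{1+\frac1{2\nu}} .\tag{1.1}$$
This QCP is the endpoint of a first-order thermal line, and its ordered side can support a sharp collective mode.

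3. **A multicritical point.** At $\gamma=0$ the scale becomes $\Lambda\sim e^{-\pi/(2\sqrt{-u})}$. One equation describes the crossover among the three laws.

4. **Backreaction.** These static laws, and the spiral and susceptibility jump of [3], hold with backreaction included. The amplitudes obey the relation (4.6), which contains no microscopic constant.

Section II sets up the equations, and Sec. III proves the criterion for order. Section IV gives the equation of state with backreaction. Sections V and VI treat the nucleation and multicritical points. Section VII discusses the consequences and the limits of the analysis. The longer derivations are in the appendices.

*Note on related work.* The closest result we know is due to Yu [9], for a probe scalar on the hyperbolic black hole dual to a Rényi defect. On the basis of numerics and arguments, Yu finds that an attractive quartic coupling stabilized by a sextic one can break the symmetry before conformality is lost, at a power-law scale. That possibility is therefore not new here. The pulled/pushed distinction is classical [10,11]. Our three laws for $\Lambda$ have counterparts in the speed of a front with a cutoff [12–14]. In particular, Derrida [14] obtained the analogue of our crossover equation (6.2) in a solvable free-boundary model. What we add is the proof of the phase boundary for the finite-density system, the treatment of gravity, and the thermodynamics and response at the resulting QCPs.

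## II. Disordered phase and domain walls

### A. Equations of motion

We use the model of [3] for a neutral scalar in the standard quantization. With unit AdS₄ radius,
$$2\kappa^2\mathcal L=\mathcal R+6-\frac{F^2}{g_F^2}-\epsilon\Big[\tfrac12(\partial\phi)^2+6v(\phi)\Big],\qquad v=\tfrac12\big(u-\tfrac14\big)\phi^2+v_{\rm nl}(\phi).\tag{2.1}$$
The coupling $\epsilon$ is $1/g$ of [3], and the probe limit is $\epsilon\to0$. We write $K=\epsilon/2\kappa^2$. The function $v_{\rm nl}$ is smooth, even and $O(\phi^4)$, and is held fixed as $u$ varies.

We take $-\frac18<u<\frac14$, which is $-\frac94<m^2<0$, and consider potentials whose transition falls in this range. We assume that $v$ is a double well: $v'<0$ on $(0,\phi_0)$, $v'>0$ beyond $\phi_0$, and $v''(\phi_0)>0$. Let $v_0=v(\phi_0)$.

States are compared at fixed charge density, in units where the extremal Reissner–Nordström (RN) horizon is at $r=1$. Write
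$$ds^2=-N^2dt^2+\tfrac16dy^2+r^2d\vec x^{\,2},\qquad w=\sqrt6\,Nr^2,\qquad h=\frac{r'}r,\qquad \theta=\frac{w'}w .\tag{2.2}$$
After using Gauss's law, the field equations form a four-dimensional autonomous system,
$$\begin{aligned}\phi''+\theta\phi'&=v'(\phi),\\ h'&=\theta h-3h^2-\tfrac\epsilon4\phi'^2,\\ \theta'&=1-\theta^2+2\theta h-3h^2-\epsilon v-\tfrac\epsilon4\phi'^2 .\end{aligned}\tag{2.3}$$
The remaining Einstein equation determines $r$:
$$r^{-4}=1-4\theta h+6h^2+\epsilon\big(\tfrac12\phi'^2-v\big).\tag{2.4}$$

One property of the RN branes is central to what follows. At every temperature,
$$\theta>1\quad\text{everywhere outside the horizon.}\tag{2.5}$$
To see this, note that $\theta\to+\infty$ at a nonextremal horizon, while $\theta=1+\frac23h+\dots$ near an extremal one. Outside the horizon $6h^2$ is the blackening factor, so $0<h<1/\sqrt6$. If $\theta$ came down to $1$, then (2.3) would give $\theta'=h(2-3h)>0$, a contradiction.

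### B. Linear data

Near the AdS₄ boundary, $\phi\simeq A\,r^{\Delta-3}+B\,r^{-\Delta}$, where $\Delta=\frac32+\nu_U$ and $\nu_U^2=6u+\frac34$. The source is $A$, and $\langle\mathcal O\rangle=2\nu_UKB$.

Set $\lambda_\pm=\frac12\pm\nu$. On the extremal brane, fix the origin of $y$ by $r-1\simeq e^y/6$, so that $w\simeq e^y$ near the horizon. Following [2,3], let $\eta_\pm$ be the static linear solutions that behave as $e^{-\lambda_\mp y}$ at the horizon. Let $(a_\pm,b_\pm)$ be their values of $(A,B)$. The Wronskian gives
$$a_+b_--a_-b_+=\nu/\nu_U .\tag{2.6}$$
The static susceptibility of the disordered phase, normalized as in [3], is $\chi=b_+/a_+$. In Appendix A we show from (2.5) that
$$a_+>0,\qquad a_->0\qquad\text{for }0\le\nu<\tfrac12 .\tag{2.7}$$

### C. The wall as a travelling front

The system (2.3) has two AdS₂×ℝ² fixed points with $\phi\ge0$.

- The SLQL is the point $X_*$ with $\phi=h=0$ and $\theta=1$. Its eigenvalues are $1$, $-2$ and $-\lambda_\pm$. Its unstable direction is the extremal RN geometry.
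- The ordered horizon is the point $X_0$ with $\phi=\phi_0$, $h=0$ and $\theta=\sqrt{1-\epsilon v_0}$. It has two unstable directions, so a one-parameter family of zero-temperature solutions leaves it.

A *wall* is an orbit from $X_0$ to $X_*$, like the critical solution of [7]. We denote its scalar profile by $\Phi(s)$. In the probe limit it has $h=0$ and $\theta=1$, so
$$\Phi''+\Phi'=v'(\Phi),\qquad \Phi(-\infty)=\phi_0 .\tag{2.8}$$
We take the solution that leaves $\phi_0$ downward, which is unique up to translation. Equation (2.8) describes a front of unit speed in the reaction–diffusion equation $\partial_t\phi=\partial_x^2\phi-v'(\phi)$ [10]. Small perturbations of $\phi=0$ spread in that equation at speed $\sqrt{1-4u}$. The BF bound is thus the point where this linear speed equals one.

For any $\epsilon$, the tail of a wall is
$$\Phi\simeq C_-e^{-\lambda_-s}+C_+e^{-\lambda_+s}=e^{-s/2}\Big(\gamma\,\frac{\sinh\nu s}{\nu}+\tilde\gamma\cosh\nu s\Big).\tag{2.9}$$
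The second form is smooth through $u=0$, where $\gamma$ is, up to an overall sign convention, the constant of [3]. We need $C_+$ only near $u=0$ or near a zero of $C_-$.

## III. Exact phase boundary

In this section we work in the probe limit. Relative to the disordered state, the (free) energy density of a static configuration with $A=0$ is
$$E[\phi]=K\int dy\;w\,\big[\tfrac12\phi'^2+v(\phi)\big].\tag{3.1}$$
Dependence on $\vec x$ or $t$ only adds nonnegative terms.

### A. Criterion for order

*If the solution of (2.8) stays positive, the disordered state is the unique minimum of $E$ at every temperature. If it changes sign, the disordered state is not the ground state at $T=0$.*

The proof combines the weighted energy used for fronts [11] and the superpotential method [15] with the inequality (2.5). Define $P=\frac12\Phi'^2-v(\Phi)$. By (2.8),
$$\frac{dP}{ds}=-\Phi'^2,\qquad \frac{d}{ds}\big(e^sP\big)=-e^s\big[\tfrac12\Phi'^2+v(\Phi)\big].\tag{3.2}$$

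Suppose first that $\Phi>0$. It cannot turn around, because $\Phi''=v'<0$ wherever $\Phi'=0$. It therefore decreases to zero, and $P$ can be regarded as a function of $\phi\in[0,\phi_0]$. This function satisfies $P_\phi=-\Phi'$ and $v=\frac12P_\phi^2-P$.

The ratio $q=-\Phi'/\Phi$ obeys $q'\ge q^2-q$. Hence $q\le1$, since otherwise $q$ would blow up and $\Phi$ would have a zero. It follows that $0<P\le\frac12\phi^2$ for $\phi>0$.

Extend $P$ by the constant $-v_0$ beyond $\phi_0$, and evenly to $\phi<0$. Then $v\ge\frac12P_\phi^2-P$ for all $\phi$. Completing the square in (3.1) and integrating by parts gives
$$E[\phi]\ \ge\ K\int dy\;w\,\Big[\tfrac12(\phi'+P_\phi)^2+(\theta-1)P\Big].\tag{3.3}$$
The boundary term $wP$ vanishes at the horizon because $w$ does, and at infinity because $\phi$ is normalizable. By (2.5), the right side is strictly positive unless $\phi\equiv0$.

Suppose instead that $\Phi$ has a first zero at $s_0$. Take $\phi(y)=\Phi(y+L)$ for $y<s_0-L$, and $\phi=0$ beyond. On the extremal brane $w=e^y(1+O(e^y))$, so the second identity in (3.2) gives
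$$E[\phi]=-\tfrac12K\,e^{s_0}\,\Phi'(s_0)^2\,e^{-L}+O(e^{-2L}).\tag{3.4}$$
This is negative for large $L$, which completes the proof.

### B. Continuity and the three kinds of threshold

For fixed $\phi$, the energy is continuous and increasing in $u$. The ordered region is therefore an open interval $u<u_c$. The tail (2.9) oscillates for $u<0$, so $u_c\ge0$. At $u=u_c$ itself the bound (3.3) applies, so no ordered state coexists with the disordered one.

We next locate the ground state $\phi_u$ for $u<u_c$. Replacing $\phi$ by $\min(|\phi|,\phi_0)$ does not raise $E$, so we may take $0\le\phi\le\phi_0$. Near the boundary, Hardy's inequality makes $E$ coercive because $m^2>-\frac94$. The rest of the geometry has finite $\int w\,dy$. A minimizer therefore exists by the direct method, and $\int w(\phi_u'^2+\phi_u^2)$ stays bounded as $\delta\to0$.

Since $E_u[\phi_u]<0$, we have
$$E_{u_c}[\phi_u]\le\tfrac12K\delta\int w\,\phi_u^2\,dy\ \longrightarrow\ 0 .\tag{3.5}$$
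By (3.3), $\phi_u\to0$ on every bounded range of $y$.

On the other hand, $\frac12\phi_u'^2-v(\phi_u)$ vanishes at the boundary, increases inward, and is bounded. So $\phi_u$ tends at the horizon to a critical point with $v<0$, which must be $\phi_0$. The ground state is thus a wall that recedes down the throat as $u\to u_c$, and the transition is continuous.

At $u_c$ the wall is positive. If $u_c>0$ and $C_->0$, it would remain positive at slightly smaller $u$, contradicting the criterion. Only three cases remain:

| Front | $u_c$ | Tail at $u_c$ |
|---|---|---|
| pulled | $0$ | $\gamma>0$ |
| critical | $0$ | $\gamma=0,\ \tilde\gamma>0$ |
| pushed | $>0$ | $C_-=0,\ C_+>0$ |

In the pushed case $C_-$ has a simple zero. Appendix C gives its slope,
$$C'\equiv\frac{dC_-}{du}=\frac{I}{2\nu(1+2\nu)\,C_+}>0,\qquad I=\int e^s\,\Phi^2\,ds .\tag{3.6}$$

### C. A solvable potential

All three cases occur for
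$$v=\tfrac12\big(u-\tfrac14\big)\phi^2-\tfrac\sigma4\phi^4+\tfrac16\phi^6 .\tag{3.7}$$
The pushed front of this potential is known [10]. Substituting $\Phi'=-\lambda\Phi(1-\Phi^2/\phi_0^2)$ into (2.8) gives
$$\Phi^2=\frac{\phi_0^2}{1+e^{2\lambda s}},\qquad \phi_0^2=\sqrt3\,\lambda,\qquad \lambda=\frac{1+\sqrt3\,\sigma}4,\qquad u=\big(\lambda-\tfrac12\big)^2 .\tag{3.8}$$
For $\lambda>\frac12$ this wall has $C_-=0$, so by (3.6) it marks the threshold. The exact phase boundary is
$$u_c=\begin{cases}0,&\sigma\le1/\sqrt3,\\[2pt] \frac1{16}\big(\sqrt3\,\sigma-1\big)^2,&1/\sqrt3<\sigma<\sqrt3 .\end{cases}\tag{3.9}$$
For example, at $\sigma=2/\sqrt3$ the system orders at $m^2=-\frac98$, whereas the BF bound is $m^2=-\frac32$.

## IV. Condensed phase with backreaction

We now allow $\epsilon>0$. We require a positive wall along which the unstable manifold of $X_0$ crosses the stable manifold of $X_*$ transversally. In the pushed case we define $u_c$ by $C_-=0$ and require $C'>0$.

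These conditions hold at $\epsilon=0$. There the stable manifold is $h=0$, and the mode $h\propto e^s$ of the unstable manifold is transverse to it. They are open conditions, so they hold on a range $0\le\epsilon<\epsilon_0$. The results below are exact in $\epsilon$, and apply at any $\epsilon$ for which the conditions hold.

The solutions on one side of the wall follow it, linger near $X_*$, and then follow the RN geometry to the boundary. We label them by $\Lambda=e^{-L}$, where $s=y+L$ relates the wall coordinate to the RN coordinate. Appendix B shows that, as $\Lambda\to0$,
$$A=a_+C_-\Lambda^{\lambda_-}+a_-C_+\Lambda^{\lambda_+},\qquad B=b_+C_-\Lambda^{\lambda_-}+b_-C_+\Lambda^{\lambda_+}.\tag{4.1}$$
Near a pushed threshold the error is $o(|C_-|\Lambda^{\lambda_-}+\Lambda^{\lambda_+})$. Near $u=0$ it is $O(\Lambda^{3/4})$. The same bounds hold for $\Lambda\partial_\Lambda$ of these quantities. For $u<0$, Eq. (4.1) is the spiral of [3]. Backreaction enters only through the constants $C_\pm$.

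Setting $A=0$ and using (2.6), we find
$$\Lambda^{2\nu}=-\frac{a_+C_-}{a_-C_+},\qquad B^2=-\frac{u\,C_+C_-}{\nu_U^2\,a_+a_-}\,\Lambda .\tag{4.2}$$

The energy follows from the first law. At $T=0$ and fixed charge it reads $dE=-2\nu_UKB\,dA$. From (4.1) and (2.6),
$$B\,dA-A\,dB=-\frac{2u}{\nu_U}\,C_+C_-\,d\Lambda .\tag{4.3}$$
Integrating from the RN solution at $\Lambda=0$ to a solution with $A=0$ gives
$$\Delta E=2Ku\,C_+C_-\Lambda=-2K\nu_U^2\,a_+a_-B^2<0 .\tag{4.4}$$

The longitudinal susceptibility is $\chi_L=dB/dA$ at $A=0$. The constants $C_\pm$ cancel from it:
$$\chi_L=\frac{b_+}{a_+}+\frac{1+2\nu}{4\nu_U\,a_+a_-}.\tag{4.5}$$
At $\nu=0$ the second term is the jump $\chi_*$ of [3], which therefore receives no correction from backreaction.

Let $\Delta\chi_{\mathcal O}=2\nu_UK(\chi_L-\chi)$ be the jump of $d\langle\mathcal O\rangle/dA$ across the transition. Equations (4.4) and (4.5) give
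$$\lim_{u\to u_c^-}\ \frac{|\Delta E|\;\Delta\chi_{\mathcal O}}{\langle\mathcal O\rangle^2}=\frac{1+2\sqrt{u_c}}4 .\tag{4.6}$$
This holds in all three cases. It is independent of $\epsilon$ and $v_{\rm nl}$ except through $u_c$.

## V. Critical behavior of a nucleation QCP

### A. Zero temperature: statics

In the pushed case $C_-\simeq-C'\delta$. For $\delta\le0$, both terms of $A$ in (4.1) are nonnegative by (2.7), and there is no source-free solution at small $\Lambda$. For $\delta>0$ there is exactly one, up to $\phi\to-\phi$. It has
$$\Lambda\simeq\Big(\frac{a_+C'}{a_-C_+}\,\delta\Big)^{\frac1{2\nu}},\qquad B\simeq\frac{\nu\,C_+}{\nu_Ua_+}\,\Lambda^{\frac12+\nu},\qquad \Delta E\simeq-2K\nu^2C_+C'\,\delta\,\Lambda .\tag{5.1}$$
We may evaluate $\nu$ at $u_c$, because $\delta\log\delta\to0$. This establishes (1.1). By Sec. III B, this solution is the ground state in the probe limit.

For the probe wall (3.8), $C_+=\phi_0$ and $I$ is a beta integral, so
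$$\Lambda^{2\nu}\simeq\frac{a_+}{a_-}\;\frac{\pi\,\delta}{2\nu(1+2\nu)^2\,\sin\frac{\pi}{1+2\nu}} .\tag{5.2}$$
At $\sigma=2/\sqrt3$, for instance, $\langle\mathcal O\rangle\sim\delta^{3/2}$ and $\Delta E\sim-\delta^3$.

The mechanism is clearest in terms of $\varphi=B-\chi A$. Equation (4.1) becomes $A=\partial_\varphi\mathcal U$, with
$$\mathcal U=-c\,\delta\,|\varphi|^{\frac2{1+2\nu}}+\frac{\nu_Ua_+a_-}{2\nu}\,\varphi^2,\qquad c>0 .\tag{5.3}$$
The first term is the energy of the wall, which changes sign at $u_c$. The second is its repulsion from the AdS₄ region.

At a hybridized QCP one tunes the coefficient of $\varphi^2$. Here that coefficient stays positive, and the nonanalytic term is tuned instead. The disordered susceptibility $b_+/a_+$ is analytic at $u_c$ and carries no sign of the transition.

### B. Dynamical properties

In this subsection we take the probe limit and work to leading order in $\delta$. Translating the wall costs little energy, so we expect a light mode. Light dilatons with a similar origin are known in higher-dimensional models [16,17].

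Let $\tilde\nu=\sqrt{\frac14+v''(\phi_0)}$ be the exponent at the ordered horizon, and suppose $\tilde\nu>1$. Perturbation theory about the translation mode (Appendix C) gives
$$\chi(\omega,k)\simeq\chi+\frac{\chi_L-\chi}{1+\xi^2k^2-\omega^2/\omega_0^2},\tag{5.4}$$
where
$$\xi^2=\frac{I_+}{6\nu I\,\delta},\qquad \omega_0^2=\frac{\nu I}{I_-}\,\delta\,\Lambda^2,\qquad I_\pm=\int e^{\pm s}\,\Phi'^2\,ds .\tag{5.5}$$
Absorption at the horizon adds a term of order $(\omega/\Lambda)^{2\tilde\nu}/\delta$ to the denominator. The relative width of the pole is therefore of order $\delta^{\tilde\nu-1}$, and vanishes at the QCP. We find $\xi\sim\delta^{-1/2}$ and $\omega_0\sim\xi^{-z}$, with $z=1+1/\nu$.

The wall (3.8) has $\tilde\nu=\frac32+2\nu$, $I_+=\frac{1+\nu}4I$ and $I_-=\frac\nu4I$. Its mode is sharp along the whole nucleation line, with dispersion
$$\omega^2=\Lambda^2\Big(4\delta+\frac{1+\nu}{6\nu}\,k^2\Big).\tag{5.6}$$

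### C. Thermal aspects

Apply (3.3) to the quadratic part of $v$, with $P=\frac12\lambda_+\phi^2$. This shows that for $u\ge0$ the RN brane has no static scalar zero mode at any temperature. The statement holds for every $\epsilon$, because scalar fluctuations of the RN brane decouple at linear order. For $0<u<u_c$ the thermal transition must therefore be first order.

We locate it by comparing free energies at leading order in $T$. By (2.4), the two horizons have entropy densities
$$S_0=\frac{2\pi}{\kappa^2},\qquad \tilde S=\frac{S_0}{\sqrt{1-\epsilon v_0}}<S_0 .\tag{5.7}$$
For $T\ll\Lambda$ the free energies differ by $\Delta E+T(S_0-\tilde S)$. They cross at
$$T_c\simeq\frac{|\Delta E|}{S_0-\tilde S}\sim\delta^{1+\frac1{2\nu}} .\tag{5.8}$$

This expansion is self-consistent. A horizon behind the wall shifts $C_-$ by $O((T/\Lambda)^p)$, where $p=\min(2,2\tilde\nu)>1$. At $T_c$ we have $T/\Lambda\sim\delta$, so the shift is small compared with $\delta$. The entropy jump stays finite along the line, while the latent heat vanishes at the QCP.

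## VI. Fine-tuning to a multicritical point

Now let $|u|$ be small. Choose the origin of $s$ so that $\tilde\gamma>0$, and define $\tau=-\gamma/\tilde\gamma$. The front is pulled for $\tau<0$ and pushed for $\tau>0$.

Write $a_\pm=\sqrt{a_+a_-}\,e^{\pm\nu\ell}$, where $\ell$ is smooth at $u=0$, and set $\hat L=\ell-\log\Lambda$. Then (4.1) reads
$$A=\sqrt{a_+a_-}\;\tilde\gamma\,\Lambda^{1/2}\Big(\cosh\nu\hat L-\tau\,\frac{\sinh\nu\hat L}\nu\Big)+O(\Lambda^{3/4}).\tag{6.1}$$
The condition $A=0$ and the energy (4.4) become
$$\sqrt u\,\coth\big(\sqrt u\,\hat L\big)=\tau,\qquad \Delta E=-\tfrac12K\tilde\gamma^2(\tau^2-u)\,\Lambda .\tag{6.2}$$
The smallest positive root $\hat L$ has the lowest energy. The limits are as follows.

1. For fixed $\tau<0$ and $u\to0^-$, we find $\hat L=\pi/\sqrt{-u}+1/\tau+o(1)$. This is the bifurcating QCP of [3]. The higher roots are its Efimov tower.

2. For $\tau>0$, a root exists when $u<\tau^2$. Near this boundary $e^{-2\nu\hat L}\simeq(\tau^2-u)/4\nu^2$, which is the nucleation law.

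3. At $u=0$ and small $\tau>0$, we find $\Lambda\sim e^{-1/\tau}$.

4. For a critical front $\tau=O(u)$, and $\hat L=\pi/(2\sqrt{-u})+O(1)$. Hence
$$\Lambda\sim e^{-\frac{\pi}{2\sqrt{-u}}},\qquad \langle\mathcal O\rangle\sim\sqrt{-u}\;e^{-\frac{\pi}{4\sqrt{-u}}},\qquad \Delta E\sim u\,\Lambda .\tag{6.3}$$

In the last case the comparison of Sec. V C gives $T_c\sim|u|\Lambda$. This is exponentially larger than the temperature $e^{-\pi/\sqrt{-u}}$ of the linear instability [3], so the thermal transition is again first order.

Gravity moves the multicritical point without removing it. For the potential (3.7), Appendix C gives its position as
$$\sigma_*=\frac1{\sqrt3}+\frac5{128}\,\epsilon+O(\epsilon^2).\tag{6.4}$$

## VII. Discussion

We collect the critical behavior in the following table.

| | Bifurcating [3] | Multicritical | Nucleation |
|---|---|---|---|
| Front | pulled | critical | pushed |
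| $u_c$ | $0$ | $0$ | $\nu^2>0$ |
| $\Lambda$ | $e^{-\pi/\sqrt\delta}$ | $e^{-\pi/(2\sqrt\delta)}$ | $\delta^{1/(2\nu)}$ |
| $\langle\mathcal O\rangle^2$ and $-\Delta E$ | $\Lambda$ | $\delta\Lambda$ | $\delta\Lambda$ |
| $T_c$ | $\Lambda$ | $\delta\Lambda$ | $\delta\Lambda$ |
| Disordered $\chi$ at $u_c$ | branch point | branch point | analytic |

Potentials with the same quadratic term have identical linear response in the disordered phase. They can nevertheless order at different points and in different universality classes. Pushed potentials form an open set, so the nucleation QCP needs no more tuning than the bifurcating one.

The other two QCPs of [3] are also affected. The trial state in (3.4) vanishes near the boundary, so its energy does not depend on a double-trace coupling. For a pushed potential, the marginal QCP and the part of the hybridized line with $u<u_c$ therefore lie inside the ordered phase.

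The analysis has several limits. Global minimality is proved only in the probe limit. At $\epsilon>0$ we have constructed the continuous branch and shown that it lies below the RN brane, but we have not excluded distant solutions of still lower energy. We verified transversality only for $\epsilon<\epsilon_0$. Equations (5.4) and (5.8) are leading-order expansions without rigorous error bounds. We have not treated thresholds with $m^2\ge0$, charged order parameters, or $1/N$ corrections.

## Appendix A: Positivity of $a_\pm$

Let $\psi=(\nu_U/\nu)(a_+\eta_--a_-\eta_+)$, defined at $\nu=0$ by continuity. By (2.6), it has $A=0$ and $B=1$. The ratio $q=-\psi'/\psi$ obeys
$$q'=(q-\lambda_+)(q-\lambda_-)-(\theta-1)\,q ,\tag{A1}$$
and tends to $\Delta/\sqrt6>\lambda_+$ at the boundary.

Follow $q$ inward. It cannot blow up, since $q'>0$ at large $q$. It cannot reach $\lambda_+$, since $q'<0$ there by (2.5). Thus $\psi>0$ and $\psi'<0$ everywhere.

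The linear equation can be written as
$$\frac d{dy}\Big[e^{\lambda_\pm y}\big(\psi'+\lambda_\mp\psi\big)\Big]=-e^{\lambda_\pm y}(\theta-1)\,\psi' .\tag{A2}$$
The bracket vanishes at the boundary. For $\nu<\frac12$ it tends to $-2\nu_Ua_\pm$ at the horizon. Therefore
$$2\nu_U\,a_\pm=\int dy\;e^{\lambda_\pm y}\,(\theta-1)\,|\psi'|>0 .\tag{A3}$$

## Appendix B: Derivation of the matching formula

Here $\lesssim$ denotes an inequality up to a constant independent of $\Lambda$, and of $u$ near $u_c$.

**Coordinates.** Near $X_*$ we use $x=(\phi,\phi')$, $\vartheta=\theta-\theta_{\rm RN}(h)$, and a smooth function $Y$. We choose $Y$ to be even in $x$, to vanish on the stable manifold, and to equal $e^y$ on the RN orbit. With $n=|x|^2+|\vartheta|$, it satisfies $Y'=Y(1+O(n))$.

Dividing the vector field by the last factor reparametrizes the orbits. Along the wall it shifts $s$ by an amount that converges, and we choose the limit to be zero. The system becomes
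$$Y=\Lambda e^s,\qquad x'=\big[M+f(x,\vartheta,Y)\big]x,\qquad \vartheta'=-2\vartheta+G(x,\vartheta,Y).\tag{B1}$$
The first equation is the precise definition of $\Lambda$. The matrix $M$ has eigenvalues $-\lambda_\pm$. The functions $f$ and $G$ are smooth and even in $x$, with $f=O(n+Y)$ and $G=O\big(|x|^2+|\vartheta|(|\vartheta|+Y)\big)$.

**The tail of the wall.** Define an envelope $\rho(s)$ and a rate $\lambda_0$ by
$$\begin{aligned}\rho&=|C_-|e^{-\lambda_-s}+e^{-\lambda_+s},&\lambda_0&=\lambda_-&&\text{near a pushed threshold},\\ \rho&=e^{-\lambda_0s},&\lambda_0&=\tfrac9{20}&&\text{near }u=0 .\end{aligned}\tag{B2}$$
In both cases $\|e^{Ms}\|\lesssim e^{-\lambda_0s}$ for $s\ge0$.

Let $(x_0,\vartheta_0)$ be the wall, which has $Y=0$. Variation of constants in (B1) gives
$$|x_0|\lesssim\rho,\qquad |\vartheta_0|\lesssim\rho^2,\qquad x_0=x_{\rm lin}+O(s\rho^3).\tag{B3}$$
Here $x_{\rm lin}$ is the solution (2.9) of $x'=Mx$. Near a pushed threshold, $C_+$ in $x_{\rm lin}$ means $C_+(u_c)+o(1)$.

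**Comparison with the wall.** Fix $s_1$ large and then $Y_1$ small. Let $d=x-x_0$ and $d_\vartheta=\vartheta-\vartheta_0$. By transversality, $\Lambda$ is a smooth coordinate on the family of orbits leaving $X_0$, so both differences are $O(\Lambda)$ at $s_1$. As long as $Y\le Y_1$, $|x|\lesssim\rho$ and $|\vartheta|\lesssim\rho^2$, Eq. (B1) gives
$$\begin{aligned}|d|&\lesssim\Lambda e^{-\lambda_0s}+\int_{s_1}^sds'\,e^{-\lambda_0(s-s')}\Big[(\rho^2+Y)|d|+\rho\,(Y+|d_\vartheta|)\Big],\\ |d_\vartheta|&\lesssim\Lambda e^{-2s}+\int_{s_1}^sds'\,e^{-2(s-s')}\Big[(\rho^2+Y)|d_\vartheta|+\rho|d|+Y\rho^2\Big].\end{aligned}\tag{B4}$$
Both $e^{\lambda_0s}Y\rho$ and $e^{2s}Y\rho^2$ grow exponentially; this is where $\nu<\frac12$ is used. Also $\rho^2+Y$ is small. The inequalities therefore close on
$$|d|\lesssim Y\rho,\qquad |d_\vartheta|\lesssim Y\rho^2 .\tag{B5}$$
These bounds in turn maintain $|x|\lesssim\rho$ and $|\vartheta|\lesssim\rho^2$ up to $Y=Y_1$.

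**Comparison with the RN solution.** Let $x_{\rm RN}$ be the linear solution $C_-\Lambda^{\lambda_-}\eta_++C_+\Lambda^{\lambda_+}\eta_-$. It solves $x'=[M+f(0,0,Y)]x$ and equals $x_{\rm lin}+O(Y\rho)$.

At the midpoint $s=L/2$ we have $Y=\Lambda^{1/2}$. By (B3) and (B5), $x-x_{\rm RN}$ is $O(\Lambda^{1/2}\rho+L\rho^3)$ there. Beyond the midpoint, the equations for $x$ and $x_{\rm RN}$ differ by $O(\rho^3)$. The propagator of the linear equation is $\lesssim e^{-\lambda_0(s-s')}$, because $\int Y\,ds$ is bounded. At $Y=Y_1$ we thus have
$$|x-x_{\rm RN}|\lesssim\Lambda^{\lambda_0/2}\Big[\Lambda^{1/2}\rho(L/2)+L\,\rho(L/2)^3\Big].\tag{B6}$$
Near a pushed threshold, the right side is $\lesssim L\Lambda^{\lambda_-}\rho(L)$. Near $u=0$ it is $\lesssim L\Lambda^{9/10}$.

From $Y=Y_1$ outward, the solution is a small perturbation of the RN brane. With the usual subtraction of local terms nonlinear in $A$, the pair $(A,B)$ is a smooth function of $(x,\vartheta)$ that is odd in $x$. It differs from its linear approximation by $O(\rho(L)^3)$. This gives (4.1) with the stated errors.

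Finally, the derivatives $\Lambda\partial_\Lambda(d,d_\vartheta)$ satisfy (B4) with the same inhomogeneous terms, since $\Lambda\partial_\Lambda Y=Y$. Repeating the steps above gives the same error bounds for $\Lambda\partial_\Lambda A$ and $\Lambda\partial_\Lambda B$.

## Appendix C: Perturbations of the wall

Let $\psi$ be bounded at the ordered horizon and solve $\psi''+\psi'-v''(\Phi)\psi=j$. Since $\Phi'$ solves the homogeneous equation,
$$\lim_{s\to\infty}e^s\big(\Phi'\psi'-\Phi''\psi\big)=\int e^s\,\Phi'\,j\;ds .\tag{C1}$$
For a pushed wall, the left side is $-\nu(1+2\nu)C_+D$, where $D$ is the coefficient of $e^{-\lambda_-s}$ in $\psi$. For a critical wall it is $-\frac12\tilde\gamma\gamma_1$, where $\gamma_1$ is the coefficient of $se^{-s/2}$.

**Slope of $C_-$.** Varying $u$ gives $j=\Phi$ and $D=C'$. The right side of (C1) is $-I/2$, which yields (3.6).

**Dynamical susceptibility.** A fluctuation of frequency $\omega$ and momentum $k$ obeys the equation above with
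$$j=\Big(\frac{k^2}6-\frac{\omega^2}{\Lambda^2}\,e^{-2s}\Big)\psi .$$
Expand about $\psi=-\Phi'$. To first order, the tail is $\lambda_+C_+e^{-\lambda_+s}+(\lambda_-C_-+D)e^{-\lambda_-s}$, with
$$D=\frac{I_+k^2/6-I_-\,\omega^2/\Lambda^2}{\nu(1+2\nu)\,C_+}.\tag{C2}$$
The integral $I_-$ converges for $\tilde\nu>1$. Continuing the tail to the boundary with $\eta_\pm$, and using (2.6) and (4.2), we get
$$\chi(\omega,k)=\frac{b_+}{a_+}+\frac{\nu\lambda_+|C_-|}{\nu_U\,a_+a_-\,\big(2\nu|C_-|+D\big)} .\tag{C3}$$
With (3.6), this is (5.4).

Near the ordered horizon, $\Phi'\propto e^{(\tilde\nu-1/2)s}$. The infalling condition admixes $e^{-(\tilde\nu+1/2)s}$ with a relative coefficient proportional to $(-i\omega/\Lambda)^{2\tilde\nu}$ [2]. This adds a term of the same order to $D$, which is the damping quoted in Sec. V B.

**Shift of the multicritical point.** Take (3.8) with $\lambda=\frac12$, and set $X=1/(1+e^s)$. Then
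$$\Phi'^2=\tfrac14\phi_0^2\,X(1-X)^2,\qquad v=-\tfrac18\phi_0^2\,(X+X^2-X^3).$$
Put $h=\epsilon h_1$ and $\theta=1+\epsilon\theta_1$ in (2.3). The solution that is bounded at both ends has
$$h_1=\frac{\phi_0^2}{32}\,X(1-X),\qquad \theta_1'+2\theta_1=\frac{\phi_0^2}{16}\,\big(2X+3X^2-3X^3\big).\tag{C4}$$

We use $\int_s^\infty e^{-s'}\Phi'^2\,ds'=\frac18\phi_0^2X^2$ and $\int e^{2s}X^n\,ds=1/[(n-1)(n-2)]$. Exchanging the order of integration then gives
$$\int e^s\,\theta_1\,\Phi'^2\,ds=\frac{\phi_0^4}{128}\Big(1+\frac12-\frac14\Big)=\frac5{512}\,\phi_0^4 .\tag{C5}$$

The source for the scalar is $j=-(\sigma-1/\sqrt3)\,\Phi^3-\epsilon\,\theta_1\Phi'$. We also have $\int e^s\Phi^3\Phi'\,ds=-\frac14\phi_0^4$ and $\tilde\gamma^2=\phi_0^2=\sqrt3/2$. To first order at $u=0$, Eq. (C1) gives
$$\tau=\frac{\sqrt3}4\Big(\sigma-\frac1{\sqrt3}-\frac5{128}\,\epsilon\Big).\tag{C6}$$
Setting $\tau=0$ gives (6.4). As a check, at $\epsilon=0$ the boundary $u_c=\tau^2$ of Sec. VI reproduces the exact result (3.9).
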